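\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate[1]{label=(\roman*)}
\DeclareMathOperator{\uf}{uf}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\UT}{UT}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{t:one}}
\newtheorem*{thmB}{Theorem~\ref{t:higher}}
\newtheorem*{thmC}{Theorem~\ref{t:vanish}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Uniformly finite homology of amenable groups]{Non-vanishing and vanishing of uniformly finite homology of amenable groups}
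\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the first uniformly finite homology of all finitely generated amenable groups: it has the dimension of the continuum unless the group is virtually cyclic. In higher degrees we strengthen the criterion of Blank and Diana and show that its subgroup hypothesis can be dropped at the cost of one degree. Amenable branch groups have infinite dimensional uniformly finite homology in all degrees. In contrast, we construct an amenable group of infinite homological dimension whose uniformly finite homology vanishes in every degree greater than one.
\end{abstract}
\maketitle

\section{Introduction}

The uniformly finite homology $H_*^{\uf}(G;\R)$ of Block and Weinberger~\cite{BW} is the homology of bounded chains on a finitely generated group $G$ whose simplices have bounded size. It is invariant under quasi-isometry, and $H_0^{\uf}(G;\R)$ is non-zero exactly when $G$ is amenable. In positive degrees, the main general result on amenable groups is due to Blank and Diana~\cite[Theorem 3.8]{BD}:

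\begin{thm}\label{t:BD}
Suppose that a finitely generated amenable group $G$ has a subgroup $H$ of infinite index for which $H_n(H;\R)\to H_n(G;\R)$ is non-zero. Then $H_n^{\uf}(G;\R)$ is infinite dimensional.
\end{thm}

Since then, Diana and Nowak~\cite{DN} have shown that the uniformly finite homology of a product of non-amenable trees vanishes below the top degree. Bottinelli and Kaiser~\cite{BK} have characterised the vanishing of $H_1^{\uf}(-;\Z)$ for transitive graphs in terms of ends, large circuits and an expansion property. Fanning and Aktas~\cite{FA} have found the exact dimensions for free abelian groups.

Theorem~\ref{t:BD} gives no information if $H_n(G;\R)=0$. In degree one this excludes, for instance, all torsion groups and all simple groups. Our main result removes every hypothesis in this degree. We write $\cc=2^{\aleph_0}$, which is the largest dimension that $H_n^{\uf}(G;\R)$ can have.

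\begin{thmA}
Let $G$ be an infinite finitely generated amenable group. If $G$ is virtually $\Z$, then $H_1^{\uf}(G;\R)\cong\R$. Otherwise $\dim_\R H_1^{\uf}(G;\R)=\cc$.
\end{thmA}

Amenability is needed here, since $H_1^{\uf}(F_2\times F_2;\R)=0$ by~\cite{DN}. The proof also applies to products. It shows that \emph{finitely generated amenable branch groups, such as the Grigorchuk group, have uniformly finite homology of dimension $\cc$ in every degree} (Example~\ref{e:branch}).

Our second result holds in all degrees and does not use amenability.

\begin{thmB}
Let $G$ be an infinite finitely generated group and let $n\in\N$.
\begin{enumerate}
\item If some non-zero class in $H_n^{\uf}(G;\R)$ is represented by a cycle that vanishes on arbitrarily large balls, then $\dim_\R H_n^{\uf}(G;\R)=\cc$.
\item If $H_n(H;\ell^\infty(G))\to H_n(G;\ell^\infty(G))$ is non-zero for some subgroup $H$ of infinite index, then $\dim_\R H_n^{\uf}(G;\R)=\cc$.
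\item If $H_n^{\uf}(G;\R)\neq0$, then $H_n^{\uf}(G;\R)$ or $H_{n-1}^{\uf}(G;\R)$ has dimension $\cc$.
\end{enumerate}
\end{thmB}

Part (ii) contains Theorem~\ref{t:BD}. Part (iii) applies to every infinite finitely generated amenable group with $H_n(G;\R)\neq0$, without reference to any subgroup.

These results and the computations in~\cite{BD} suggest a statement covering the whole range of degrees: for amenable $G$, the space $H_n^{\uf}(G;\R)$ should be infinite dimensional whenever $n$ is smaller than the homological dimension $\hd_\R G$. For $n=0$ this is known~\cite{BD}, and for $n=1$ it follows from Theorem~\ref{t:one}. We show that it fails for every other $n$.

\begin{thmC}
There are two-generated elementary amenable groups $G$ and $\overline G$, both containing free abelian groups of every finite rank, with the following properties.
\begin{enumerate}
\item $H_n(G;M)=0$ for all $n\geq2$ and all isometric Banach $G$-modules $M$. In particular, $H_n^{\uf}(G;\R)=0$ for all $n\geq2$.
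\item $H_n^{\uf}(\overline G;\R)=0$ for all odd $n\geq3$. For all even $n$ we have $H_n(\overline G;\R)\neq0$ and $\dim_\R H_n^{\uf}(\overline G;\R)=\cc$.
\end{enumerate}
\end{thmC}

Thus zero and one are precisely the degrees in which amenability forces non-vanishing, even for groups of infinite homological dimension. The groups $\Z^n$ and $\overline G$ show that neither alternative in Theorem~\ref{t:higher}(iii) can be omitted.

We leave two questions open. We do not know whether an amenable group with $0<\dim_\R H_n^{\uf}(G;\R)<\infty$ must be a Poincar\'e duality group over $\R$ of dimension $n$ when $n\geq2$. Nor do we know whether the statement about the whole range holds for all polycyclic groups.

To prove Theorem~\ref{t:one} we construct a subset of $G$ whose boundary is crossed at full capacity by a bounded flow, and we average the flux through this boundary. The construction is an $\ell^1$-relative of the limiting argument behind Shalom's theorem on reduced cohomology~\cite{Sh}; see also~\cite{BS} for the link between $L^1$-cohomology and expansion in degree one. Theorem~\ref{t:vanish} rests on fillings in nilpotent groups that are summable over all scales. The use of dilations and of weights in Lie algebra homology for such fillings comes from Young~\cite{Y} and from Pansu and Rumin~\cite{PR}.

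\medskip
Section~\ref{s:basic} fixes notation and proves a dichotomy for dimensions. The non-vanishing theorems are proved in Section~\ref{s:main} and applied in Section~\ref{s:examples}. Section~\ref{s:vanish} contains the proof of Theorem~\ref{t:vanish}.

\section{Basic facts and notation}\label{s:basic}

Let $G$ be a finitely generated group with a left-invariant word metric $d$ and closed balls $B(g,r)$. For $F\subseteq G$, let $\bd_rF$ be the set of all $g$ such that $B(g,r)$ meets both $F$ and $G\setminus F$. The group is amenable if and only if for all $r$ and $\varepsilon>0$ there is a non-empty finite set $F$ with $|\bd_rF|\leq\varepsilon|F|$.

\begin{defn}
For $R\in\N$ let $X_n^R$ be the set of tuples in $G^{n+1}$ of diameter at most $R$, and let $C_n^R=\ell^\infty(X_n^R)$ with the supremum norm $\|\cdot\|$. The spaces $C_n^{\uf}(G;\R)=\bigcup_RC_n^R$ form a chain complex under
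\[
\partial(g_0,\dots,g_n)=\sum_j(-1)^j(g_0,\dots,\widehat g_j,\dots,g_n).
\]
Its homology is $H_*^{\uf}(G;\R)$. We set $H_{-1}^{\uf}(G;\R)=0$.
\end{defn}

The space $C_n^R$ is the dual of $\ell^1(X_n^R)$, and $\partial\colon C_{n+1}^R\to C_n^R$ is the adjoint of the simplicial coboundary $\delta$. In particular $\partial$ is weak$^*$ continuous. Left translations act on $C_*^R$ by isometric chain maps.

\begin{rem}\label{r:facts}
We use the following known facts.
\begin{enumerate}
\item Quasi-isometric groups have isomorphic uniformly finite homology~\cite{BW}.
\item Sorting tuples by their $G$-orbits identifies $C_*^{\uf}(G;\R)$ with the standard complex computing $H_*(G;\ell^\infty(G))$; see~\cite{BNW} and~\cite[Section 2]{BD}. Chains coming from a subgroup $H$ correspond to chains each of whose simplices lies in a single left coset of $H$.
\item If $G$ is amenable, an invariant mean splits the inclusion of the constants in $\ell^\infty(G)$. Hence $H_*(G;\R)\to H_*^{\uf}(G;\R)$ is injective~\cite[Proposition 3.1]{BD}.
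\end{enumerate}
\end{rem}

Let $Z_n^R\subseteq C_n^R$ be the space of cycles, let $W_n^R$ be the kernel of $Z_n^R\to H_n^{\uf}(G;\R)$, and put $V_n^R=Z_n^R/W_n^R$. Then $H_n^{\uf}(G;\R)$ is the increasing union of the spaces $V_n^R$. Its dimension is at most $\cc$, because $G$ is countable.

\begin{prop}\label{p:dich}
Suppose that $\dim_\R H_n^{\uf}(G;\R)<\cc$, and let $R\in\N$. Then:
\begin{enumerate}
\item The space $V_n^R$ is finite dimensional.
\item There are $R'\geq R$ and $C>0$ such that every $z\in W_n^R$ is the boundary of some $u\in C_{n+1}^{R'}$ with $\|u\|\leq C\|z\|$.
\item The space $W_n^R$ is weak$^*$ closed in $C_n^R$.
\end{enumerate}
\end{prop}

\begin{proof}
We drop the indices $n$ and $R$. For $m\geq R$ put
\[
K_m=Z\cap\{\partial u\mid u\in C_{n+1}^m,\ \|u\|\leq m\}.
\]
These sets are convex, symmetric and weak$^*$ compact, and they increase to $W$.

(i) Assume that $V$ is infinite dimensional. Let $\mathcal R_{k,m}\subseteq Z^k$ consist of the tuples $(z_i)$ such that $\sum\lambda_iz_i\in K_m$ for some scalars with $\max|\lambda_i|=1$. This set is norm closed. It has empty interior: if $w_1,\dots,w_k$ are linearly independent modulo $W$, then so are the cycles $z_i+sw_i$ for all but finitely many $s\in\R$.

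We now use Mycielski's argument~\cite{My}. Choose a binary tree of nested closed balls in $Z$, with radii tending to zero, such that the balls on level $l$ are disjoint and no tuple of points from distinct balls on level $l$ lies in any $\mathcal R_{k,m}$ with $k,m\leq l$. This is possible because each level involves only finitely many closed nowhere dense conditions. The branches give $\cc$ cycles that are linearly independent modulo $W$, a contradiction.

(ii) Write $Z=W\oplus E$ with $E$ finite dimensional, and let $E_m$ be the closed ball of radius $m$ in $E$. The sets $K_m+E_m$ are closed, convex and symmetric, and they cover $Z$. By Baire's theorem one of them contains a closed ball of radius $\varepsilon>0$ about $0$. Every $z\in W$ with $\|z\|\leq\varepsilon$ then lies in $K_m$.

(iii) By the last step, $W$ and $\varepsilon^{-1}K_m$ have the same intersection with the unit ball. This intersection is weak$^*$ compact, so the Krein--\v Smulian theorem applies.
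\end{proof}

\section{Main results}\label{s:main}

\subsection{Degree one}

\begin{thm}\label{t:one}
Let $G$ be an infinite finitely generated amenable group. If $G$ is virtually $\Z$, then $H_1^{\uf}(G;\R)\cong\R$. Otherwise $\dim_\R H_1^{\uf}(G;\R)=\cc$.
\end{thm}

In this subsection $G$ is as in the theorem. The main task is to produce one non-zero class, which we do in Proposition~\ref{p:omega}. The dichotomy of Section~\ref{s:basic} then yields the dimension.

For $A\subseteq G$ we have $\delta\chi_A(g,h)=\chi_A(h)-\chi_A(g)$. Let $P(A)$ be the $\ell^1$-norm of $\delta\chi_A$ on $X_1^1$, and put $Y(A)=\bd_1A$. We say that $w\in C_1^1$ \emph{calibrates} $A$ if $\|w\|\leq1$ and $w$ agrees with $\delta\chi_A$ at every point of $X_1^1$ where $\delta\chi_A\neq0$.

\begin{lemma}\label{l:calib}
For every $k\geq1$ there are a non-empty finite set $A_k\subseteq G$ and a chain $w_k$ calibrating $A_k$ with $\|\partial w_k\|\leq1/k$.
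\end{lemma}

\begin{proof}
By amenability there is a finite set $F$ with $P(F)<|F|/k$. The function $A\mapsto P(A)+|A\triangle F|/k$ on finite sets takes values in $\frac1k\N$, so it attains its minimum at some set $A$. Comparison with $F$ shows that $A\neq\emptyset$. Minimality and the triangle inequality give
\[
P(A)\leq P(A')+|A\triangle A'|/k\qquad\text{for all finite }A'.
\]
Let $f\colon G\to\R$ be finitely supported. Applying this inequality to $A'=\{f>s\}$ and integrating over $s\in(0,1)$, we obtain
\begin{equation}\label{e:min}
P(A)\leq\|\delta f\|_1+\|\chi_A-f\|_1/k.
\end{equation}
On finitely supported functions $\beta\colon X_1^1\to\R$ define the seminorm
\[
\nu(\beta)=\inf\bigl\{\|\beta-\delta h\|_1+\|h\|_1/k\bigm| h\colon G\to\R\text{ finitely supported}\bigr\}.
\]
By~\eqref{e:min}, $\nu(\delta\chi_A)=P(A)$. The Hahn--Banach theorem gives a function $w$ on $X_1^1$ with $|\langle\beta,w\rangle|\leq\nu(\beta)$ for all $\beta$ and $\langle\delta\chi_A,w\rangle=P(A)$. From $\nu(\beta)\leq\|\beta\|_1$ we get $\|w\|\leq1$, and hence $w$ calibrates $A$. From $\nu(\delta h)\leq\|h\|_1/k$ we get $\|\partial w\|\leq1/k$.
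\end{proof}

A limit of these chains is a cycle. We choose the base points so that the limiting boundary contains F\o lner sets.

\begin{lemma}\label{l:limit}
There are a set $A\subseteq G$, a cycle $w\in Z_1^1$ calibrating $A$, and finite sets $E_j\subseteq G$ for $j\geq1$, such that $e\in Y(A)\cap E_j$ and
\begin{equation}\label{e:good}
|Y(A)\cap\bd_jE_j|\leq\tfrac1j\,|Y(A)\cap E_j|.
\end{equation}
\end{lemma}

\begin{proof}
Choose non-empty finite sets $F_j$ with $|\bd_jF_j|\leq2^{-j-1}j^{-1}|F_j|$. Fix $k$ and let $Y=Y(A_k)$. This set is finite, and it is non-empty because $G$ is infinite. Call $g\in G$ \emph{$j$-bad} if $|Y\cap g\bd_jF_j|>\frac1j|Y\cap gF_j|$. Then
\[
\sum_{g\ j\text{-bad}}|Y\cap gF_j|\leq j\sum_{g\in G}|Y\cap g\bd_jF_j|=j\,|Y|\,|\bd_jF_j|\leq2^{-j-1}|Y|\,|F_j|.
\]
A point $y\in Y$ for which all elements of $yF_j^{-1}$ are $j$-bad contributes $|F_j|$ to the left-hand side. So there are at most $2^{-j-1}|Y|$ such points. Summing over $j$, we find a point $y\in Y$ such that, for every $j$, some element of $yF_j^{-1}$ is not $j$-bad.

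After translating $A_k$ and $w_k$ we may assume that $y=e$. For each $j$ we then have $g_{j,k}\in F_j^{-1}$ such that $A_k$ and $g_{j,k}F_j$ satisfy~\eqref{e:good}. Pass to a subsequence along which $\chi_{A_k}$ and $w_k$ converge pointwise and, for every $j$, the element $g_{j,k}$ is eventually equal to some $g_j$. Let $\chi_A$ and $w$ be the limits, and put $E_j=g_jF_j$. Each required property is a collection of closed conditions on finitely many values, so it holds in the limit.
\end{proof}

\begin{prop}\label{p:omega}
There are a cycle $w\in Z_1^1$ and a linear map $\omega\colon C_1^{\uf}(G;\R)\to\R$ such that $\omega(w)=1$, $\omega\circ\partial=0$, and $\omega$ is bounded on each $C_1^R$.
\end{prop}

\begin{proof}
Take $A$, $w$ and $E_j$ from Lemma~\ref{l:limit}. Put $Y=Y(A)$ and $a_j=|Y\cap E_j|\geq1$. Define
\[
\beta_j(g_0,g_1)=\chi_{E_j}(g_0)\cdot\delta\chi_A(g_0,g_1).
\]
Since $w$ calibrates $A$, we have $\langle\beta_j,w\rangle\geq a_j$. Moreover,
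\[
\delta\beta_j(g_0,g_1,g_2)=\delta\chi_{E_j}(g_0,g_1)\cdot\delta\chi_A(g_1,g_2).
\]
Fix $R\geq1$ and let $j\geq2R$. Every geodesic between $A$ and its complement meets $Y$. So a pair in $X_1^R$ on which $\beta_j$ is non-zero lies in $B(y,R)$ for some $y\in Y\cap(E_j\cup\bd_RE_j)$. Likewise, a triple in $X_2^R$ on which $\delta\beta_j$ is non-zero lies in $B(y,2R)$ for some $y\in Y\cap\bd_{2R}E_j$. Thus~\eqref{e:good} gives
\[
\|\beta_j\|_{\ell^1(X_1^R)}\leq2\,|B(e,R)|^2a_j,\qquad
\|\delta\beta_j\|_{\ell^1(X_2^R)}\leq|B(e,2R)|^3a_j/j.
\]
Let $\omega(c)$ be the limit of $\langle\beta_j,c\rangle/\langle\beta_j,w\rangle$ along a fixed free ultrafilter. The first estimate shows that $\omega$ is well defined and bounded on $C_1^R$. The second shows that it vanishes on $\partial C_2^R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}]
If $G$ is virtually $\Z$, then $H_1^{\uf}(G;\R)\cong H_1(\Z;\ell^\infty(\Z))\cong\R$. Now suppose that $\dim_\R H_1^{\uf}(G;\R)<\cc$. We show that $G$ is virtually $\Z$.

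The cycle $w$ of Proposition~\ref{p:omega} does not lie in $W_1^1$, which is weak$^*$ closed by Proposition~\ref{p:dich}. So some $\lambda\in\ell^1(X_1^1)$ vanishes on $W_1^1$ and satisfies $\langle\lambda,w\rangle\neq0$. Finitely supported $1$-cycles are boundaries, so $\lambda$ sums to zero along every closed edge path. Hence $\lambda=\delta f$ for some $f\colon G\to\R$. With $A_s=\{f>s\}$ we have
\[
\int_\R P(A_s)\,ds=\|\lambda\|_1<\infty,\qquad
\int_\R\langle\delta\chi_{A_s},w\rangle\,ds=\langle\lambda,w\rangle\neq0.
\]
Choose $s$ with $P(A_s)<\infty$ and $\langle\delta\chi_{A_s},w\rangle\neq0$. As $w$ is a cycle, neither $A_s$ nor its complement is finite. So $G$ has more than one end. By Stallings' theorem~\cite{St}, such a group is virtually $\Z$ or contains a non-abelian free group. Amenability excludes the second case.
\end{proof}

\subsection{Higher degrees}

For a chain $z$ and $T\subseteq G$, let $\|z\|_T$ be the supremum of $|z|$ over the simplices with all vertices in $T$. We say that $z$ \emph{vanishes on $T$} if $\|z\|_T=0$.

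\begin{thm}\label{t:higher}
Let $G$ be an infinite finitely generated group and let $n\in\N$.
\begin{enumerate}
\item If some non-zero class in $H_n^{\uf}(G;\R)$ is represented by a cycle that vanishes on arbitrarily large balls, then $\dim_\R H_n^{\uf}(G;\R)=\cc$.
\item If $H_n(H;\ell^\infty(G))\to H_n(G;\ell^\infty(G))$ is non-zero for some subgroup $H$ of infinite index, then $\dim_\R H_n^{\uf}(G;\R)=\cc$.
\item If $H_n^{\uf}(G;\R)\neq0$, then $H_n^{\uf}(G;\R)$ or $H_{n-1}^{\uf}(G;\R)$ has dimension $\cc$.
\end{enumerate}
\end{thm}

All three parts come from one observation: if the homology is small, then the class of a cycle can be read off from any large ball.

\begin{lemma}\label{l:local}
Suppose that $\dim_\R H_n^{\uf}(G;\R)<\cc$. Let $R\in\N$ and give $V_n^R$ the quotient norm. There is $C>0$ such that for every $\varepsilon>0$ there is $r$ with
\[
\|[z]\|\leq C\,\|z\|_{B(g,r)}+\varepsilon\|z\|\qquad\text{for all }z\in Z_n^R\text{ and }g\in G.
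\]
\end{lemma}

\begin{proof}
By Proposition~\ref{p:dich}, the quotient seminorm is a norm, and finitely many elements $\lambda_i\in\ell^1(X_n^R)$ induce a basis of the dual of $V_n^R$. After rescaling them we have $\|[z]\|\leq\max_i|\langle\lambda_i,z\rangle|$. Let $C$ bound their norms. Choose $r$ so that each $\lambda_i$ has mass at most $\varepsilon$ on the simplices not contained in $B(e,r)$. This gives the claim for $g=e$. The general case follows because left translations preserve $W_n^R$, and hence the quotient norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:higher}]
Part (i) is immediate from Lemma~\ref{l:local}.

(ii) By Remark~\ref{r:facts}, some non-zero class is represented by a cycle $z$ each of whose simplices lies in one left coset of $H$. We separate cosets as in~\cite{BD}. By Neumann's lemma~\cite{Ne}, a group is not covered by finitely many cosets of subgroups of infinite index. So $EHB(e,r)\neq G$ for every finite set $E$. We can therefore choose $g_1,g_2,\dots$ inductively so that the sets $B(g_r,r)H$ are pairwise disjoint.

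Let $T$ be the union of these sets for even $r$, and let $z'$ be the restriction of $z$ to the simplices in $T$. Since $T$ is a union of cosets, $z'$ and $z-z'$ are cycles. Both vanish on arbitrarily large balls, and one of them is not a boundary. Now apply (i).

(iii) Assume that both dimensions are smaller than $\cc$, and let $z\in Z_n^R$ with $\|z\|\leq1$. We show that $[z]=0$. Take $R'$ from Proposition~\ref{p:dich}(ii) in degree $n-1$; if $n=0$, take $R'=R$. Let $0<\varepsilon<1$, and let $C$ and $r$ be given by Lemma~\ref{l:local} for $V_n^{R'}$.

For $\eta>0$ put $\phi(g)=\max\{0,1-\eta\,d(g,B(e,r))\}$ and
\[
(\phi z)(g_0,\dots,g_n)=\phi(g_0)\,z(g_0,\dots,g_n).
\]
If $n\geq1$, then $\partial z=0$ gives
\[
\partial(\phi z)(h_0,\dots,h_{n-1})=\sum_{g\in G}\bigl(\phi(g)-\phi(h_0)\bigr)\,z(g,h_0,\dots,h_{n-1}).
\]
Hence $\|\partial(\phi z)\|\leq\eta R\,|B(e,R)|$. For small $\eta$ there is thus $u\in C_n^{R'}$ with $\partial u=\partial(\phi z)$ and $\|u\|\leq\varepsilon$. If $n=0$, take $u=0$.

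The cycles $z'=\phi z-u$ and $z-z'$ have norm at most $2$. We have $\|z-z'\|_{B(e,r)}\leq\varepsilon$. As $G$ is infinite, $\phi$ vanishes on some ball $B(g,r)$, and then $\|z'\|_{B(g,r)}\leq\varepsilon$. Lemma~\ref{l:local} gives $\|[z]\|\leq2(C+2)\varepsilon$ in $V_n^{R'}$. Since $C$ and $R'$ do not depend on $\varepsilon$, we conclude that $[z]=0$.
\end{proof}

\begin{cor}\label{c:amen}
Let $G$ be an infinite finitely generated amenable group with $H_n(G;\R)\neq0$. Then $H_n^{\uf}(G;\R)$ or $H_{n-1}^{\uf}(G;\R)$ has dimension $\cc$. The first alternative holds if $n=0$, and also under the hypothesis of Theorem~\ref{t:BD}.
\end{cor}

\begin{proof}
Combine Theorem~\ref{t:higher} with Remark~\ref{r:facts}(iii). For the last claim, note that $H_n(H;\R)\to H_n(G;\ell^\infty(G))$ factors through $H_n(H;\ell^\infty(G))$.
\end{proof}

The class of Proposition~\ref{p:omega} can be used to raise degrees.

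\begin{thm}\label{t:product}
Let $G_1$ and $G_2$ be finitely generated groups, with $G_1$ infinite and amenable. Then $H_n^{\uf}(G_2;\R)$ embeds into $H_{n+1}^{\uf}(G_1\times G_2;\R)$ for every $n\in\N$.
\end{thm}

\begin{proof}
The tensor product of the standard resolutions of $G_1$ and $G_2$ is a free resolution for $G_1\times G_2$. So, as in Remark~\ref{r:facts}(ii), the uniformly finite homology of the product is computed by the total complex of
\[
C_{p,q}=\bigcup_R\ell^\infty\bigl(X_p^R(G_1)\times X_q^R(G_2)\bigr).
\]
Take $w$ and $\omega$ for $G_1$ from Proposition~\ref{p:omega}. For $z\in C_q^{\uf}(G_2;\R)$ define $w\times z\in C_{1,q}$ by $(w\times z)(\sigma,\tau)=w(\sigma)z(\tau)$. For $c\in C_{1,q}$ put $(\omega_*c)(\tau)=\omega(c(\,\cdot\,,\tau))$, and let $\omega_*=0$ on $C_{p,q}$ for $p\neq1$. The function $\omega_*c$ is bounded because $\omega$ is bounded on each $C_1^R$. Since $\partial w=0$ and $\omega\circ\partial=0$, both $z\mapsto w\times z$ and $\omega_*$ commute with the boundary up to sign. Finally, $\omega_*(w\times z)=z$.
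\end{proof}

\section{Examples}\label{s:examples}

\begin{cor}\label{c:product}
Let $G$ be quasi-isometric to a product $G_1\times\dots\times G_k$ of infinite finitely generated amenable groups. Then $\dim_\R H_n^{\uf}(G;\R)=\cc$ for all $n<k$. The same holds for $n=k$ unless every $G_i$ is virtually $\Z$.
\end{cor}

\begin{proof}
Degree zero is covered by Corollary~\ref{c:amen}. For $1\leq n\leq k$, repeated use of Theorem~\ref{t:product} embeds $H_1^{\uf}(G_n\times\dots\times G_k;\R)$ into $H_n^{\uf}(G;\R)$. If $n<k$, this product is not virtually $\Z$. If $n=k$, reorder the factors so that $G_k$ is not virtually $\Z$. In both cases Theorem~\ref{t:one} applies.
\end{proof}

\begin{exa}[Branch groups]\label{e:branch}
Let $G$ be a finitely generated amenable branch group, for instance the Grigorchuk group. Then $\dim_\R H_n^{\uf}(G;\R)=\cc$ for all $n\in\N$.
\end{exa}

\begin{proof}
The rigid stabiliser of each level of the tree has finite index in $G$. It is the direct product of the rigid stabilisers of the vertices on that level, and these are conjugate to each other~\cite{BGS}. They are therefore infinite, finitely generated and amenable. So Corollary~\ref{c:product} applies with arbitrarily large $k$.
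\end{proof}

\begin{exa}
The group $G=\langle a,t\mid tat^{-1}=a^2\rangle$ has $H_2(G;\R)=0$, so Theorem~\ref{t:BD} does not apply in degree two. Nevertheless $\dim_\R H_2^{\uf}(G;\R)=\cc$.
\end{exa}

\begin{proof}
The Cayley complex is homeomorphic to $T\times\R$, where $T$ is the trivalent tree. It is contractible, so its bounded cellular chains compute $H_*^{\uf}(G;\R)$. The plane over a line in $T$ is a bounded $2$-cycle that misses arbitrarily large balls. It is not a boundary, as there are no $3$-cells. An equivariant chain map to the standard resolution moves supports by a bounded distance, so Theorem~\ref{t:higher}(i) applies.
\end{proof}

\section{Vanishing in higher degrees}\label{s:vanish}

An \emph{isometric Banach module} for a group is a real Banach space on which the group acts by linear isometries. In this section we prove:

\begin{thm}\label{t:vanish}
There are two-generated elementary amenable groups $G$ and $\overline G$, both containing free abelian groups of every finite rank, with the following properties.
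\begin{enumerate}
\item $H_n(G;M)=0$ for all $n\geq2$ and all isometric Banach $G$-modules $M$. In particular, $H_n^{\uf}(G;\R)=0$ for all $n\geq2$.
\item $H_n^{\uf}(\overline G;\R)=0$ for all odd $n\geq3$. For all even $n$ we have $H_n(\overline G;\R)\neq0$ and $\dim_\R H_n^{\uf}(\overline G;\R)=\cc$.
\end{enumerate}
\end{thm}

We first show that cycles lying sufficiently deep in a nilpotent group are boundaries. We then pass to a locally nilpotent group in which all cycles lie arbitrarily deep, and finally to a finitely generated extension.

\subsection{Filling cycles by dilation}

Let $\mathbf N$ be a simply connected nilpotent Lie group whose Lie algebra is graded, $\fn=\bigoplus_{i\geq1}\fn_i$. We call the degrees of this grading \emph{weights}. They extend to exterior powers, to $H_*(\fn)=H_*(\fn;\R)$, and to the enveloping algebra $U=U(\fn)$.

\begin{prop}\label{p:dilation}
Let $\Gamma\leq\mathbf N$ be a cocompact lattice, let $\fk\subseteq\fn$ be a graded subalgebra, and let $K$ be a subgroup of $\Gamma\cap\mathbf K$, where $\mathbf K=\exp\fk$. Let $n\geq1$ and $a\in\N$. Suppose that all weights of $H_n(\fn)$ and $H_{n+1}(\fn)$ are at most $a$, and that all weights of $\Lambda^n\fk$ exceed $a$. Then
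\[
H_n(K;M)\longrightarrow H_n(\Gamma;M)
\]
is zero for every isometric Banach $\Gamma$-module $M$.
\end{prop}

\begin{proof}
All resolutions below are resolutions of $\R$ by right modules, and all chain maps lift the identity of $\R$. We write $C_*(\Gamma)$ and $C_*(K)$ for the standard resolutions, with the diagonal right actions.

\emph{Step 1: A resolution with small weights.}
Using Haar measure, regard $\mathcal D=C_c^\infty(\mathbf N)$ as a space of distributions. Compactly supported distributions act on $\mathcal D$ by convolution from both sides. They include the elements of $U$, the elements of $\mathbf N$, and the elements of $C_c^\infty(\mathbf K)$, viewed as measures on $\mathbf K$.

The Chevalley--Eilenberg complex $\Lambda^*\fn\otimes U$ is a free resolution over $U$. Tensoring it with $\mathcal D$ over $U$ gives $\Lambda^*\fn\otimes\mathcal D$. This is the complex of compactly supported smooth currents on $\mathbf N$, written in a right-invariant frame. By the Poincar\'e lemma with compact supports it is a resolution, augmented by integration.

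Since $U$ is a connected graded algebra, there is a minimal graded free resolution $F_*=H_*(\fn)\otimes U$, together with a graded homotopy equivalence $\iota\colon F_*\to\Lambda^*\fn\otimes U$. Hence
\[
D_*=F_*\otimes_U\mathcal D=H_*(\fn)\otimes\mathcal D
\]
is a resolution, and its differential commutes with convolution from the right. Fix a homogeneous basis $(f_i)$ of $H_*(\fn)$ and put $\|\sum f_i\otimes\phi_i\|=\sum\|\phi_i\|_{L^1}$.

Let $\alpha$ be the automorphism of $\mathbf N$ that acts on $\fn_i$ by $2^i$. It acts on $F_*$ by $2^i$ in weight $i$. It acts on distributions by push-forward, which respects convolution and preserves the $L^1$-norm on $\mathcal D$. So $\alpha$ induces a chain automorphism of $D_*$, and
\begin{equation}\label{e:growth}
\|\alpha x\|\leq2^a\|x\|\qquad\text{for }x\in D_n\text{ and for }x\in D_{n+1}.
\end{equation}

\emph{Step 2: Discretisation.}
Choose $\varphi\in\mathcal D$ such that the functions $\varphi_\gamma(x)=\varphi(x\gamma^{-1})$, $\gamma\in\Gamma$, sum to $1$. For $\sigma=(\gamma_0,\dots,\gamma_q)$ put
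\[
\theta_\sigma=\varphi_{\gamma_0}\,d\varphi_{\gamma_1}\wedge\dots\wedge d\varphi_{\gamma_q}.
\]
The map $T\mapsto\sum_\sigma\langle T,\theta_\sigma\rangle\,\sigma$ from currents to $C_*(\Gamma)$ is $\Gamma$-equivariant. It is a chain map because $\sum\varphi_\gamma=1$ and $\sum d\varphi_\gamma=0$. Composing it with $\iota\otimes1$ gives a $\Gamma$-equivariant chain map $\rho\colon D_*\to C_*(\Gamma)$.

In each degree, only finitely many $\Gamma$-orbits of tuples $\sigma$ have $\theta_\sigma\neq0$. The coefficient of $\sigma$ in $\rho(f_i\otimes\phi)$ is $\int\phi\,L_i\theta_\sigma$, where $L_i$ is a fixed right-invariant differential operator from forms to functions. The function $\sum_\sigma|L_i\theta_\sigma|$ is continuous and $\Gamma$-invariant, hence bounded. So there is a constant $C$ with
\begin{equation}\label{e:rho}
\|\rho(x)\|_1\leq C\|x\|\qquad\text{for all }x\in D_*.
\end{equation}

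\emph{Step 3: Contracting homotopies.}
The complex $E_*=\Lambda^*\fk\otimes U(\fk)$ is a free resolution over $U(\fk)$, and $D_*$ is a resolution by $U(\fk)$-modules. Choose a $U(\fk)$-linear chain map $s\colon E_*\to D_*$. The maps $s_j=\alpha^js\alpha^{-j}$ are again $U(\fk)$-linear chain maps. So there is a $U(\fk)$-linear homotopy $h$ from $s_0$ to $s_1$. With $h_j=\alpha^jh\alpha^{-j}$ we get
\[
s_j-s_{j+1}=\partial h_j+h_j\partial.
\]
A homogeneous element $\xi\in\Lambda^n\fk$ has weight at least $a+1$. Thus~\eqref{e:growth} gives
\begin{equation}\label{e:decay}
\|s_j(\xi)\|\leq2^{-j}\|s(\xi)\|,\qquad\|h_j(\xi)\|\leq2^{-j}\|h(\xi)\|.
\end{equation}

Extend $s_j$ and $h_j$ to $E'_*=E_*\otimes_{U(\fk)}C_c^\infty(\mathbf K)$ by $s_j(\xi\otimes\psi)=s_j(\xi)*\psi$ and $h_j(\xi\otimes\psi)=h_j(\xi)*\psi$. The extensions are $K$-equivariant chain maps and homotopies, and $\|x*\psi\|\leq\|x\|\,\|\psi\|_{L^1(\mathbf K)}$. As in Step~1, the complex $E'_*$ is a resolution. So there is a $K$-equivariant chain map $\kappa\colon C_*(K)\to E'_*$.

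\emph{Step 4: Summation.}
The maps $\rho s_j\kappa$ and $\rho h_j\kappa$ induce maps
\[
S_j\colon C_*(K)\otimes_KM\to C_*(\Gamma)\otimes_\Gamma M,\qquad
T_j\colon C_*(K)\otimes_KM\to C_{*+1}(\Gamma)\otimes_\Gamma M.
\]
By the uniqueness of chain maps between resolutions up to homotopy, $S_0$ induces the map in the statement. Let $y$ be an $n$-cycle in $C_*(K)\otimes_KM$. For every $J$,
\[
S_0y-S_Jy=\partial\sum_{j<J}T_jy.
\]
By Step~2, all $S_jy$ and $T_jy$ are supported on a fixed finite set of orbits of tuples. So they lie in a fixed finite power of $M$, on which $\partial$ is continuous. The cycle $y$ is a finite sum of elementary tensors and the action on $M$ is isometric. Hence~\eqref{e:rho} and~\eqref{e:decay} show that $S_jy$ and $T_jy$ have norm $O(2^{-j})$. Since $M$ is complete, $\sum_jT_jy$ converges, and its boundary is $S_0y$.
\end{proof}

\subsection{McLain groups}

Let $I=\Q\cap[0,1]$. For a finite subset $I_0\subseteq I$, let $\UT(I_0)$ be the group of upper unitriangular integer matrices indexed by $I_0$. The directed union $L$ of these groups is a McLain group~\cite{McL}. It is generated by the elementary matrices $e_{xy}$ with $x<y$. It is perfect, because $[e_{xy},e_{yz}]=e_{xz}$ and the order is dense. For trivial coefficients, the acyclicity of such groups and the use of their centres made below go back to Berrick~\cite{Be}.

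\begin{prop}\label{p:mclain}
Let $N=\bigoplus_\Z L$. Then $H_n(N;M)=0$ for all $n\geq1$ and all isometric Banach $N$-modules $M$.
\end{prop}

\begin{proof}
Let $\mathfrak u$ be the Lie algebra of strictly upper triangular real $k\times k$ matrices, graded so that the matrix unit $E_{ij}$ has weight $j-i$. By Kostant's theorem~\cite{Ko}, $H_q(\mathfrak u)$ has a basis indexed by the permutations of $\{1,\dots,k\}$ with exactly $q$ inversions. The class of a permutation is represented by the exterior product of the $E_{ij}$ over its inversions $(i,j)$.

If $(i,j)$ is an inversion and $i<p<j$, then $(i,p)$ or $(p,j)$ is an inversion. Hence $j-i\leq q$, and all weights of $H_q(\mathfrak u)$ are at most $q^2$. By the K\"unneth formula, the same bound holds for finite direct sums of copies of $\mathfrak u$.

Every class in $H_n(N;M)$ comes from a subgroup $K=\UT(I_0)^l$. Enlarge $I_0$ to a finite set $I_1\subseteq I$ by inserting $(n+1)^2$ points between any two consecutive points of $I_0$. The subgroup $\Gamma=\UT(I_1)^l$ of $N$ is a cocompact lattice in the corresponding group of real matrices, whose Lie algebra $\fn$ we grade as above. The matrix units with indices in $I_0$ span a graded subalgebra $\fk$, all of whose weights exceed $(n+1)^2$. Proposition~\ref{p:dilation} with $a=(n+1)^2$ shows that the class vanishes in $H_n(\Gamma;M)$.
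\end{proof}

\subsection{Constructing the finitely generated groups}

We use the embedding method of B.~H.~Neumann and H.~Neumann~\cite{NN}, with generators of order two.

For $x\in I\setminus\{0,1\}$ let $d_x$ be the diagonal matrix with entry $-1$ at $x$ and $1$ elsewhere. Let $\widehat L$ be the group generated by $L$ and all $d_x$. Then $[\widehat L,\widehat L]=L$, and $e_{01}$ is central in $\widehat L$. If $(x,y)\neq(0,1)$, then $e_{xy}$ is inverted by $d_x$ or $d_y$, so it is a product of two involutions. These elements generate $L$. Hence $\widehat L$ is generated by a sequence of involutions $b_1,b_2,\dots$.

Define $f\colon\Z\to\widehat L$ by $f(2^i)=b_i$ for $i\geq1$ and $f(m)=1$ otherwise. Let $t$ be the shift in the unrestricted wreath product $\widehat L^{\,\Z}\rtimes\Z$. Put
\[
G=\langle f,t\rangle,\qquad f_k=t^kft^{-k},\qquad B=\langle f_k\mid k\in\Z\rangle.
\]
Thus $f_k(m)=f(m-k)$ and $G=B\rtimes\langle t\rangle$.

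\begin{lemma}\label{l:hall}
We have $[B,B]=N=\bigoplus_\Z L$, and $B/N$ is an elementary abelian $2$-group.
\end{lemma}

\begin{proof}
A non-zero integer has at most one representation as $2^i-2^j$. So for $k\neq l$ the supports of $f_k$ and $f_l$ share at most one point, and $[f_k,f_l]\in N$. As $N$ is normal in $\widehat L^{\,\Z}$, this gives $[B,B]\subseteq N$.

Conversely, let $m\in\Z$ and $i\neq j$. The commutator $[f_{m-2^i},f_{m-2^j}]$ has value $[b_i,b_j]$ at $m$ and is trivial elsewhere. Evaluation at $m$ maps $B$ onto $\widehat L$, and the elements $[b_i,b_j]$ normally generate $L$ in $\widehat L$. So $[B,B]$ contains the copy of $L$ at $m$. The last claim follows from $f^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:vanish}]
The subgroup $A=\bigoplus_\Z\langle e_{01}\rangle$ is central in $B$ and normal in $G$. Put $\overline G=G/A$ and $\overline B=B/A$. Since $N$ is locally nilpotent and $G/N$ is metabelian, $G$ and $\overline G$ are elementary amenable. Both contain $\bigoplus_\Z\langle e_{0,1/2}\rangle$.

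(i) Let $M$ be an isometric Banach $G$-module. The locally finite group $B/N$ has no homology in positive degrees with coefficients in any $\R[B/N]$-module. So Proposition~\ref{p:mclain} and the Hochschild--Serre spectral sequence give
\begin{equation}\label{e:B}
H_q(B;M)=0\qquad\text{for all }q\geq1.
\end{equation}
Since $G/B\cong\Z$, it follows that $H_n(G;M)=0$ for all $n\geq2$. For uniformly finite homology take $M=\ell^\infty(G)$.

(ii) Let $M$ be an isometric Banach $\overline G$-module. The central extension $B\to\overline B$ gives a fibration
\[
K(B,1)\longrightarrow K(\overline B,1)\longrightarrow K(A,2)
\]
with simply connected base. By~\eqref{e:B}, its Serre spectral sequence with coefficients in $M$ is concentrated in the bottom row. Therefore
\[
H_{2j}(\overline B;M)\cong\Sym^j(A\otimes\R)\otimes M_B,\qquad H_{2j+1}(\overline B;M)=0,
\]
where $M_B$ denotes the coinvariants. These identifications are natural in the extension and the coefficients, so they respect the action of $t$.

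The element $t$ shifts the basis of $A$. For $j\geq1$, the group $\langle t\rangle$ therefore permutes the monomials of degree $j$ freely. So $H_{2j}(\overline B;M)$ has no non-zero $t$-invariants, and its $t$-coinvariants are a direct sum of copies of $M_B$, one for each orbit of monomials. Consider the exact sequence
\[
0\longrightarrow H_n(\overline B;M)_{\langle t\rangle}\longrightarrow H_n(\overline G;M)\longrightarrow H_{n-1}(\overline B;M)^{\langle t\rangle}\longrightarrow0.
\]
It shows that $H_n(\overline G;M)$ is zero for odd $n\geq3$, and is a non-empty direct sum of copies of $M_B$ for even $n\geq2$.

Taking $M=\R$ gives $H_n(\overline G;\R)\neq0$ for all even $n$. For $M=\ell^\infty(\overline G)$, the space $M_B$ surjects onto $H_0^{\uf}(\overline G;\R)$, which has dimension $\cc$ by Corollary~\ref{c:amen}. Hence $H_n^{\uf}(\overline G;\R)$ has dimension $\cc$ for all even $n$.
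\end{proof}

\begin{rem}
The group $G$ contains $\Z^n$ with infinite index for every $n$. So for $n\geq2$, the hypothesis of Theorem~\ref{t:BD} cannot be weakened to $H_n(H;\R)\neq0$. Moreover, the uniformly finite homological dimension of $G$, in the sense of~\cite{BD}, is $1$, while $\hd_\R G=\infty$.
\end{rem}

\end{document}
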